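\documentclass[a4paper,11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mC}{\mathcal{C}}
\DeclareMathOperator{\Trop}{Trop}

\begin{document}

\title[Optimal thresholds and regions of multistationarity]{Optimal thresholds for positive roots and exact regions of multistationarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bihan, Dickenstein and Giaroli proved that $p$ positively decorated simplices in a regular subdivision yield $p$ positive roots of a sparse system, provided that certain monomials in the coefficients lie below unspecified thresholds. We give the thresholds in closed form, as powers of one constant that depends only on the coefficient matrix. For every matrix, this is the best constant that attaches a root to each simplex. We also make the tropical lower bound effective, give an explicit condition for it to be exact, and show that regularity cannot be dropped. Finally, we determine for every $n\ge2$ exactly which total amounts allow multistationarity in the $n$-site phosphorylation system.
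\end{abstract}
\maketitle

\section{Introduction}

A biochemical network can act as a switch when it has several positive steady states with the same conserved quantities. Under mass-action kinetics these steady states are positive roots of a polynomial system, and one would like to deduce from inequalities among the parameters that there are many of them. The system can often be written as
\begin{equation}\label{eq:system}
\sum_{j=1}^n c_{ij}\,\gamma_j\,x^{a_j}=0,\qquad i=1,\dots,d,
\end{equation}
where the matrix $C=(c_{ij})$ and the exponents $a_j$ are fixed and $\gamma\in\R^n_{>0}$ varies.

Building on \cite{BSS}, Bihan, Dickenstein and Giaroli proved the following result \cite[Theorem~2.11]{BDG}. Take $p$ simplices which are positively decorated by $C$ and occur in a regular subdivision of the exponents. Let $\langle m_s,h\rangle>0$, $s=1,\dots,\ell$, describe the heights $h$ that induce such a subdivision. Then there are constants $M_s>0$ such that \eqref{eq:system} has at least $p$ nondegenerate positive solutions whenever $\gamma^{m_s}<M_s$ for all $s$. These constants come from a compactness argument, which does not compute them \cite[Remark~2.12]{BDG}.

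In this work we show that $p$ positive solutions already exist for
\[
M_s=\chi^{-\|m_s\|_1/2},
\]
where $\chi$ is an explicit expression in the maximal minors of $C$. It does not depend on the exponents, and it is optimal in the sense of Theorem~\ref{thm:optimal}. The solutions are nondegenerate for almost every $\gamma$ in this region, and for every $\gamma$ if $\chi$ is replaced by a second explicit constant. For multisite phosphorylation, the principal application in \cite{BDG}, we replace the sufficient condition on the total amounts found there by a necessary and sufficient one.

\subsection{Reaction networks and multistationarity}

A reaction network is a finite set of reactions $y\to y'$ between nonnegative integer combinations of species, each with a rate constant $\kappa_{yy'}>0$. With mass-action kinetics, the vector of concentrations satisfies
\[
\dot x=\sum_{y\to y'}\kappa_{yy'}\,x^y\,(y'-y).
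\]
A linear form vanishing on all the vectors $y'-y$ is constant along trajectories, and we call its value a \emph{total amount}. A choice of rate constants and total amounts is \emph{multistationary} if the right-hand side has two or more positive zeros with those total amounts. When the positive steady states have a monomial parametrization, substituting it into the conservation laws gives a system of the form \eqref{eq:system}.

\subsection{An explicit region for a two-component system}

We illustrate our results with the hybrid histidine kinase network
\begin{equation}\label{eq:HK}
\begin{gathered}
X_1\xrightarrow{k_1}X_2\xrightarrow{k_2}X_3\xrightarrow{k_3}X_4,\qquad X_6\xrightarrow{k_6}X_5,\\
X_3+X_5\xrightarrow{k_4}X_1+X_6,\qquad X_4+X_5\xrightarrow{k_5}X_2+X_6,
\end{gathered}
\end{equation}
whose total amounts are $T_1=x_1+x_2+x_3+x_4$ and $T_2=x_5+x_6$. Put
\[
\alpha=\frac{k_6T_2}{T_1}\Big(\frac1{k_2}+\frac1{k_3}\Big),\qquad
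\beta=\frac{k_6T_2}{T_1}\Big(\frac1{k_1}+\frac1{k_2}\Big).
\]

\begin{thm}\label{thm:HK}
Assume that $\alpha<1<\beta$, and let $\chi=\max\big\{1+\frac{\beta}{1-\alpha},\,\frac{2\beta-\alpha}{\beta-1}\big\}$. If
\[
\frac{k_4T_2}{k_3}>\chi^2\qquad\text{and}\qquad \frac{k_5T_1}{k_6}>\chi^2\,\frac{k_4T_2}{k_3},
\]
then \eqref{eq:HK} has at least three positive steady states with total amounts $T_1,T_2$.
\end{thm}

Theorem~1.1 of \cite{BDG} reaches this conclusion when $k_4$ and $k_5/k_4$ are large enough, without saying how large. This small network can also be treated with Sturm sequences \cite{KFCS}. Our proof only asks for ratios of minors, and the same computation is available in any number of variables.

\subsection{Contents and earlier work}

Section~\ref{sec:sparse} contains our main results, Theorems~\ref{thm:main} and~\ref{thm:optimal}. The idea is to look for a solution whose $d+1$ largest terms are those of a given simplex, and to find it as a fixed point in a cube. No limit is taken, and different simplices automatically give different solutions. Theorem~\ref{thm:nonregular} shows that for non-regular triangulations the lower bound can fail by a factor exponential in $d$.

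Section~\ref{sec:tropical} treats the mixed setting of \cite[Theorem~3.3]{BDG} together with the tropical lower bound of Rose and Telek \cite[Theorem~6.1]{RT}, which is developed further in \cite{FHHRST} and can exceed the number of decorated simplices. Those results are asymptotic, as is the exact count for generic data in \cite{Bihan}. Theorems~\ref{thm:tropical} and~\ref{thm:exact} give effective versions for an arbitrary matrix of rank $d$. The closest effective result that we know is the patchworking criterion of Erg\"ur and de Wolff \cite{EdW}. It concerns all the real roots and the mixed cells of a system with independent coefficients, and it requires a margin $\|m\|_1\log n$ in each inequality, $n$ being the total number of terms. Estimates independent of the exponents were obtained for amoebas of hypersurfaces in \cite{AKNR}.

Section~\ref{sec:phospho} deals with sequential distributive phosphorylation at $n\ge2$ sites \cite{WS}. By \cite[Theorem~4.1]{BDG} and symmetry, multistationarity is possible when the total substrate exceeds the total amount of one of the enzymes. Regions with more steady states, again with substrate in excess, are given in \cite{GRPD}. Conradi, Iosif and Kahle \cite{CIK} proved that this excess is necessary for $n=2$, up to boundary cases. Theorem~\ref{thm:phospho} gives the exact condition for every $n$, boundary included. For $n\ge3$, multistationarity turns out to be possible even with both enzymes in excess.

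\section{Positive solutions of sparse polynomial systems}\label{sec:sparse}

We fix $\mA=\{a_1,\dots,a_n\}\subset\R^d$, with $n\ge d+2$, and $C\in\R^{d\times n}$. The exponents need not be integers. We write $[n]=\{1,\dots,n\}$ and $y_j(x)=\gamma_jx^{a_j}$, so that \eqref{eq:system} reads $C\,y(x)=0$. A solution is \emph{nondegenerate} if the Jacobian matrix is invertible there. Logarithms of vectors are taken coordinatewise.

\subsection{Regular subdivisions and deep coefficients}

Let $\Delta=\{a_i:i\in I\}$ be a $d$-simplex, that is, a set of $d+1$ affinely independent points, and let $J=[n]\setminus I$. For $j\in J$ write $a_j=\sum_{i\in I}\beta_{ji}a_i$ with $\sum_i\beta_{ji}=1$, and put $\mu_j=e_j-\sum_{i\in I}\beta_{ji}e_i$. The heights whose regular subdivision contains $\Delta$ form the open cone
\[
\mC_\Delta=\{h\in\R^n:\langle\mu_j,h\rangle>0\ \text{ for all } j\in J\},
\]
see \cite[Lemma~2.1]{BDG}. Simplices $\Delta_1,\dots,\Delta_p$ occur in a common regular subdivision when $\mC_{\Delta_1,\dots,\Delta_p}=\bigcap_k\mC_{\Delta_k}$ is nonempty.

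\begin{defi}
Let $K\ge1$. A vector $\gamma\in\R^n_{>0}$ is \emph{$K$-deep} in a cone $\mC\subset\R^n$ if the cube $-\log\gamma+[0,\log K]^n$ is contained in $\mC$.
\end{defi}

Suppose that $\mC=\{h:\langle m_s,h\rangle>0,\ s=1,\dots,\ell\}$ is nonempty and invariant under adding constant vectors, as the cones above are. Then the coordinates of each $m_s$ add up to zero, so its negative coordinates add up to $-|m_s|$, where $|m|=\frac12\|m\|_1$. Minimizing $\langle m_s,\cdot\rangle$ over the cube, we get
\begin{equation}\label{eq:deep}
\gamma\text{ is $K$-deep in }\mC\iff\gamma^{m_s}<K^{-|m_s|}\ \text{ for }s=1,\dots,\ell.
\end{equation}
In particular, the right-hand side does not depend on the presentation of $\mC$.

\subsection{Decorated simplices and the optimal constant}

Following \cite{BSS}, a set $I$ of $d+1$ indices is \emph{positively spanning} if the kernel of the submatrix $C_I$ is generated by a positive vector $\lambda$. A simplex indexed by such a set is \emph{positively decorated} by $C$. For every $r\in I$ the matrix $C_{I\setminus\{r\}}$ is then invertible, and $Cy=0$ is equivalent to
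\begin{equation}\label{eq:tableau}
y_i=t^r_{ir}\,y_r+\sum_{j\in J}t^r_{ij}\,y_j,\qquad i\in I\setminus\{r\}.
\end{equation}
The coefficients are, up to sign, quotients of maximal minors of $C$, and $t^r_{ir}=\lambda_i/\lambda_r>0$. With $(i,r)$ ranging over the ordered pairs of distinct elements of $I$, we define
\begin{align}
\chi_I&=\max_{i,r}\ \max_{\emptyset\ne S\subset J}\Big(t^r_{ir}+\sum_{j\in S}t^r_{ij}\Big),\label{eq:chi}\\
\chi_I^*&=3\,\Big(\max_{i,r}t^r_{ir}\Big)\Big(\max_{i,r}\sum_{j\in J\cup\{r\}}|t^r_{ij}|\Big).\notag
\end{align}
The inner maximum in \eqref{eq:chi} is attained at $S=\{j\in J:t^r_{ij}>0\}$ if this set is nonempty, and at a singleton otherwise. So both constants are computed by Gaussian elimination.

\begin{defi}
A positive solution $x$ of \eqref{eq:system} is \emph{led by} $\Delta$ if $y_j(x)<y_i(x)$ for all $i\in I$ and $j\in J$.
\end{defi}

\begin{thm}\label{thm:main}
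Let $\Delta_1,\dots,\Delta_p$ be distinct $d$-simplices, indexed by $I_1,\dots,I_p$, which occur in a regular subdivision of $\mA$ and are positively decorated by $C$. Take any presentation $\mC_{\Delta_1,\dots,\Delta_p}=\{h:\langle m_s,h\rangle>0,\ s=1,\dots,\ell\}$, and assume that
\[
\gamma^{m_s}<K^{-|m_s|},\qquad s=1,\dots,\ell.
\]
\begin{enumerate}
\item If $K\ge\max_k\chi_{I_k}$, then each $\Delta_k$ leads a positive solution of \eqref{eq:system}. Hence there are at least $p$ positive solutions. They are nondegenerate for all $\gamma$ outside a set of measure zero.
\item If $K\ge\max_k\chi^*_{I_k}$, then each $\Delta_k$ leads exactly one positive solution, and this solution is nondegenerate.
\end{enumerate}
\end{thm}

\begin{proof}
We prove (1) here. Part (2) follows from (1) and Theorem~\ref{thm:tropical}, as explained in Example~\ref{ex:simplex}.

Fix $\Delta=\Delta_k$ and $I=I_k$. For $v\in[0,1]^J$, the vectors $w\in\R^I$ with $C_Iw+C_Jv=0$ form a line directed by the positive vector $\lambda$. Exactly one of them, $w(v)$, has smallest coordinate $1$, and it depends continuously on $v$. We claim that
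\begin{equation}\label{eq:face}
1\le w_i(v)\le\chi_I\ \text{ for all }i\in I,\quad\text{if some coordinate of $v$ equals }1.
\end{equation}
Choose $r$ with $w_r(v)=1$. By \eqref{eq:tableau}, $w_i(v)=t^r_{ir}+\sum_jt^r_{ij}v_j$ for $i\ne r$. On a facet $\{v_j=1\}$ of the cube, the right-hand side is largest at a vertex, and this vertex is the indicator vector of a nonempty set $S$. Thus $1\le w_i(v)\le\chi_I$ for $i\neq r$. In particular $\chi_I\ge1$, and \eqref{eq:face} follows.

By \eqref{eq:deep}, $\gamma$ is $\chi_I$-deep in $\mC_\Delta$, and so $\gamma^{\mu_j}<\chi_I^{-|\mu_j|}$ for $j\in J$. Note that $|\mu_j|$ is the sum of the positive numbers among the $\beta_{ji}$. Define a continuous map $\Phi$ from $[0,1]^J$ to itself by
\[
\Phi_j(v)=\min\Big\{1,\ \gamma^{\mu_j}\prod_{i\in I}w_i(v)^{\beta_{ji}}\Big\}.
\]
By Brouwer's theorem it has a fixed point $v$. If $v_j=1$ for some $j$, then \eqref{eq:face} gives $\Phi_j(v)\le\gamma^{\mu_j}\chi_I^{|\mu_j|}<1$, a contradiction. Therefore, with $w=w(v)$,
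\[
v_j=\gamma^{\mu_j}\prod_{i\in I}w_i^{\beta_{ji}}<1,\qquad j\in J.
\]
Since $\Delta$ is a simplex, there are $c>0$ and $x\in\R^d_{>0}$ with $y_i(x)=c\,w_i$ for all $i\in I$. The identities $y(x)^{\mu_j}=\gamma^{\mu_j}$ give $y_j(x)=c\,v_j$ for $j\in J$. So $Cy(x)=0$, and $x$ is led by $\Delta$.

A solution is led by at most one simplex, which gives $p$ solutions. Finally, $C$ has rank $d$, so $(\gamma,x)\mapsto Cy(x)$ is a submersion. By Sard's theorem, $0$ is a regular value of $x\mapsto Cy(x)$ for almost every $\gamma$.
\end{proof}

\begin{example}
For $\gamma_1-\gamma_2x+\gamma_3x^2$ we have $C=(1,-1,1)$, and the simplices $\{0,1\}$ and $\{1,2\}$ both have $\chi_I=2$. With $m_1=(1,-2,1)$, the condition for two positive roots is $\gamma_1\gamma_3/\gamma_2^2<1/4$. This is exactly the positivity of the discriminant.
\end{example}

We now show that $\chi_I$ cannot be lowered, whatever the matrix $C$ is.

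\begin{thm}\label{thm:optimal}
Let $C\in\R^{d\times n}$, let $I$ be positively spanning, and let $1\le K<\chi_I$. There are a configuration $\mA\subset\Z^d$ of $n$ points, in which $I$ indexes a simplex $\Delta$, and a vector $\gamma$ which is $K$-deep in $\mC_\Delta$, such that no solution of \eqref{eq:system} is led by $\Delta$.

If the maximum in \eqref{eq:chi} is attained at a pair $(i,r)$ with $t^r_{ij}>0$ for some $j\in J$, then $\mA$ and $\gamma$ can be chosen so that \eqref{eq:system} has no positive solution at all.
\end{thm}

\begin{proof}
Let $(i,r)$ and $S$ attain the maximum, with $S$ as described after \eqref{eq:chi}. Write $t_j=t^r_{ij}$ for $j\in J\cup\{r\}$, and fix $K<K'<\chi_I$. Take any lattice simplex $\Delta$ and put
\[
a_j=a_r+b_j(a_i-a_r),\qquad j\in J,
\]
for distinct rational numbers $b_j>1$. Then $|\mu_j|=b_j$. A dilation makes $\mA$ integral, and it changes neither the $\mu_j$ nor the set of vectors $y(x)$.

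Let $\gamma$ be equal to $1$ on $I$, let $\gamma_j=(K')^{-b_j}$ for $j\in S$, and let $\gamma_j=\varepsilon(K')^{-b_j}$ for $j\in J\setminus S$, where $0<\varepsilon<1$. This vector is $K$-deep in $\mC_\Delta$. Given a positive solution $x$, put $\rho=y_i(x)/(K'y_r(x))$. Dividing \eqref{eq:tableau} by $y_r(x)$, we get
\begin{equation}\label{eq:rho}
K'\rho=g(\rho)+\varepsilon\sum_{j\in J\setminus S}t_j\rho^{b_j},\qquad\text{where }\ g(\rho)=t_r+\sum_{j\in S}t_j\rho^{b_j}.
\end{equation}

Suppose first that $S=\{j\in J:t_j>0\}$. The minimum of $g(\rho)/\rho$ over $\rho>0$ depends continuously on $(b_j)_{j\in S}\in(1,\infty)^S$, because $g(\rho)/\rho$ tends to infinity at both ends, locally uniformly in the $b_j$. When all these exponents equal $\chi_I/(\chi_I-t_r)$, the weighted inequality of arithmetic and geometric means gives $g(\rho)\ge\chi_I\rho$. Hence we can choose distinct rationals $b_j$, $j\in S$, for which the minimum exceeds $K'$. Choose the other $b_j$ between $1$ and $\min_{j\in S}b_j$. Then the last sum in \eqref{eq:rho} is bounded in absolute value by a constant times $g(\rho)$. For small $\varepsilon$, equation \eqref{eq:rho} has no positive root.

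Suppose now that no $t_j$, $j\in J$, is positive, so that $S=\{j_0\}$. If $x$ is led by $\Delta$, then $\rho^{b_{j_0}}=y_{j_0}(x)/y_r(x)<1$. So the left-hand side of \eqref{eq:rho} is less than $K'$, while the right-hand side is at least $\chi_I-\varepsilon\sum_{j\in J}|t_j|$. This is impossible for small $\varepsilon$.
\end{proof}

\begin{remark}
By moving positive factors from the columns of $C$ to $\gamma$, one can always arrange that $\lambda=(1,\dots,1)$ for a given simplex. Then $t^r_{ir}=1$ and $t^r_{ij}=-t^i_{rj}$ for $j\in J$. In this normalization, the second part of Theorem~\ref{thm:optimal} applies to every matrix with $C_J\ne0$, and $\chi_I^*\le6\chi_I$. We do not claim that $\chi^*_I$ is optimal. Also, $\chi_I$ is optimal among constants valid for all exponents, and a particular configuration $\mA$ may admit a larger region.
\end{remark}

As an application we obtain the result announced in the Introduction.

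\begin{proof}[Proof of Theorem~\ref{thm:HK}]
The positive steady states of \eqref{eq:HK} are parametrized by $x_4,x_5>0$ through
\[
k_3x_3=k_5x_4x_5,\qquad k_1x_1=k_4x_3x_5,\qquad k_2x_2=k_6x_6=k_3x_3+k_4x_3x_5.
\]
Put $u=k_4T_2/k_3$ and $v=k_5T_1/k_6$. In the variables $x_4/T_1$ and $x_5/T_2$, the conservation laws become \eqref{eq:system} with exponents $(1,0),(0,1),(1,1),(1,2),(0,0)$ and
\[
C=\begin{pmatrix}1&0&\alpha&\beta&-1\\0&1&1&1&-1\end{pmatrix},\qquad\gamma=(1,1,v,uv,1).
\]
As in \cite{BDG}, we use the triangulation with index sets $\{1,3,5\}$, $\{3,4,5\}$, $\{2,4,5\}$. Its cone is presented by $m_1=(1,0,-2,1,0)$ and $m_2=(0,1,1,-1,-1)$. We have $|m_1|=|m_2|=2$, $\gamma^{m_1}=u/v$ and $\gamma^{m_2}=1/u$.

Each equation \eqref{eq:tableau} comes from the linear relation that omits the third vertex of the triangle. The table lists these relations, and the sum of the positive coefficients in \eqref{eq:tableau} for each index $i$ that occurs.
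\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
\text{relation}&i&\text{sums}\\\hline
y_2+y_3+y_4=y_5&3,5&1,\ 3\\
y_1+\alpha y_3+\beta y_4=y_5&4,5&\frac1\beta,\ 1+\alpha+\beta\\
y_1+(\beta-\alpha)y_4=\alpha y_2+(1-\alpha)y_5&1,4,5&1,\ \frac1{\beta-\alpha},\ 1+\frac\beta{1-\alpha}\\
y_1+(\beta-1)y_5=\beta y_2+(\beta-\alpha)y_3&2,3,5&1,\ \frac\beta{\beta-\alpha},\ \frac{2\beta-\alpha}{\beta-1}\\
y_1+(\beta-1)y_4=y_2+(1-\alpha)y_3&1,2,3,4&2-\alpha,\ \beta,\ \frac\beta{1-\alpha},\ \frac{2-\alpha}{\beta-1}
\end{array}
\]
The relations show that the three triangles are positively decorated. All the sums are at most $\chi$; for the value $3$, use the first term in the definition of $\chi$ if $\beta\ge2$ and the second one if $\beta\le2$. Theorem~\ref{thm:main} applies with $K=\chi$.
\end{proof}

\subsection{Non-regular triangulations}

It is natural to ask whether $p$ positively decorated simplices in an arbitrary triangulation give $p$ positive solutions for some $\gamma$. They do not, even up to a constant factor.

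\begin{thm}\label{thm:nonregular}
For every $q\ge1$ there are a configuration $\mA\subset\Z^{3q}$, a matrix $C$, and a triangulation of $\mA$ with $8^q$ maximal simplices, all positively decorated by $C$, such that \eqref{eq:system} has at most $6^q$ positive solutions for every $\gamma$.
\end{thm}

\begin{proof}
Let $q=1$ and take indices modulo $3$. The points $e_i$ and $e_i'=-e_i-e_{i+1}=e_{i+2}-(1,1,1)$ are the vertices of a triangular prism with the origin in its interior. Let $\mA$ consist of these six points and the origin. Cut the three quadrilateral facets along the diagonals $e_ie'_{i+2}$; this cyclic pattern is a classical source of non-regularity \cite{DRS}. Coning from the origin gives a triangulation with the eight simplices $\{0,p_1,p_2,p_3\}$, where $p_i\in\{e_i,e_i'\}$. All of them are positively decorated, with $\lambda=(1,1,1,1)$, by the matrix of the system
\[
\gamma_ix_i+\gamma_i'\,x_i^{-1}x_{i+1}^{-1}-\gamma_0=0,\qquad i=1,2,3.
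\]

After scaling the variables, the system becomes $x_{i+1}=F_i(x_i)$, where $F_i(x)=c_i/(x(1-x))$ and $c_i>0$. By cyclic symmetry we may assume that $c_2\le c_1$. Regard $x_2=F_1(x_1)$ and $x_3=F_2(x_2)$ as functions of $x_1$, and let $U$ be the set of $x_1$ for which $x_1,x_2,x_3\in(0,1)$. The positive solutions correspond to the fixed points in $U$ of the rational function $H=F_3\circ F_2\circ F_1$. On $U$ we have $x_1(1-x_1)>c_1$ and $x_2(1-x_2)>c_2$. Hence $x_3\to1$ and $H\to+\infty$ at the endpoints of each component of $U$.

The points where some $x_i$ equals $1/2$ cut $U$ into open intervals, which we call laps. Each $F_i$ decreases on $(0,1/2)$ and increases on $(1/2,1)$. So each sign vector of $(x_i-1/2)_i$ occurs on at most one lap, and the sign of $H'$ there is the product of the three signs. As $x_2\ge4c_1$, the inequality $x_2<1/2$ implies $x_3<c_2/(2c_1)\le1/2$. Thus $(-,-,+)$ does not occur, and $H$ increases on at most three laps.

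We now use a standard device from interval dynamics \cite{dMvS}. Each $F_i$ is a quadratic polynomial followed by a M\"obius map, so its Schwarzian derivative is negative away from the critical point. This property passes to compositions. Since $((H')^{-1/2})''$ equals $-\frac12(H')^{-1/2}$ times the Schwarzian derivative of $H$, the function $(H')^{-1/2}$ is strictly convex on every increasing lap. So $H'=1$ at most twice there. The last lap of a component is increasing, and $(H')^{-1/2}$ tends to $0$ at its right endpoint, which is a pole of $H$. On this lap $H'=1$ at most once. By Rolle's theorem, a component with $k$ increasing laps contains at most $2k$ fixed points. This gives at most six solutions.

For general $q$, place $q$ copies of $\mA$ in complementary coordinate subspaces, sharing the origin. The unions of one simplex from each copy triangulate the convex hull, and the system splits into $q$ systems in disjoint sets of variables.
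\end{proof}

\section{The mixed and tropical approaches}\label{sec:tropical}

In this section $C$ is any matrix of rank $d$, and the exponents $a_j$ may repeat. We put
\[
V=\ker C,\qquad L=\{(\langle a_j,u\rangle)_{j\in[n]}:u\in\R^d\}.
\]
A \emph{basis} is a set $G\subset[n]$ such that $V$ projects isomorphically onto $\R^G$. For a basis $G$, the space $V$ is defined by equations
\begin{equation}\label{eq:basis}
y_i=\sum_{g\in G}t^G_{ig}\,y_g,\qquad i\notin G.
\end{equation}

\subsection{Positive cones and the number of positive solutions}

For $w\in\R^n$ and $\tau>0$, let $\tau^{-w}V=\{(\tau^{-w_j}y_j)_j:y\in V\}$. The \emph{initial subspace} $V_w$ is its limit in the Grassmannian as $\tau\to0$. The tropicalization $\Trop(V)$ is the set of $w$ such that $V_w$ lies in no coordinate hyperplane.

\begin{defi}
Let $W$ be spanned by $n-d$ vectors whose supports, called \emph{blocks}, partition $[n]$. If $\sigma=\{w:V_w=W\}$ is nonempty, we call it a \emph{cone of $C$}. It is \emph{positive} if $W$ contains a positive vector. It is \emph{transversal} if $\R^n=B\oplus L$, where $B$ is the space of vectors that are constant on each block. In that case we put $\mC_\sigma=\sigma+L$.
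\end{defi}

A \emph{set of representatives} $G$ contains one index from each block. We denote by $g(i)$ its element in the block of $i$.

\begin{lemma}\label{lem:cone}
Let $\sigma$ be a cone of $C$. Every set of representatives $G$ is a basis, the numbers $t^G_{i,g(i)}$ are nonzero, and they are all positive if and only if $\sigma$ is positive. Moreover,
\[
\sigma=\{w\in B:\ w_g>w_i\ \text{ whenever } g\ne g(i)\text{ and }t^G_{ig}\ne0\}.
\]
\end{lemma}

\begin{proof}
The space $W$ is the graph over $\R^G$ of a matrix whose nonzero entries are exactly those in the positions $(i,g(i))$. Being a graph over $\R^G$ is an open condition, invariant under scaling the coordinates, so $G$ is a basis. Now $\tau^{-w}V$ is the graph of the matrix $(\tau^{w_g-w_i}t^G_{ig})$, and $V_w=W$ means that this matrix converges to that of $W$. All the assertions follow.
\end{proof}

Thus $\mC_\sigma$ is an open polyhedral cone to which \eqref{eq:deep} applies, and $\mC_\sigma\cap B=\sigma$. For a positive cone we define
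\[
\chi_\sigma=\max\sum_{g\in G}\max\{t^G_{ig},0\},\qquad
\Lambda_\sigma=\max t^G_{i,g(i)},\qquad
N_\sigma=\max\sum_{g\in G}|t^G_{ig}|,
\]
where the outer maxima run over the sets of representatives $G$ and the indices $i\notin G$. Exchanging $i$ and $g(i)$ inverts $t^G_{i,g(i)}$, so $1\le\Lambda_\sigma\le\chi_\sigma\le N_\sigma$.

For a positive vector $y$, let $\nu(y)\in B$ be the vector whose value on each block is the minimum of $y$ on that block. A positive solution $x$ has \emph{type $\sigma$} if $-\log\nu(y(x))\in\sigma$.

\begin{thm}\label{thm:tropical}
Let $\sigma$ be a positive transversal cone of $C$.
\begin{enumerate}
\item If $\gamma$ is $\chi_\sigma$-deep in $\mC_\sigma$, then \eqref{eq:system} has a positive solution of type $\sigma$.
\item If $\gamma$ is $3\Lambda_\sigma N_\sigma$-deep in $\mC_\sigma$, this solution is unique and nondegenerate.
\item No solution has two different types.
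\end{enumerate}
In particular, if the hypothesis of {\rm(1)} holds for $p$ cones, there are at least $p$ positive solutions.
\end{thm}

For generic $h$, the number of positive transversal cones with $h\in\mC_\sigma$ is the lower bound of \cite{RT}, which is proved there for $\gamma=\tau^h$ with $\tau$ sufficiently small. The two settings of \cite{BDG} are special cases.

\begin{example}\label{ex:simplex}
A positively decorated simplex $\Delta$ gives a positive transversal cone $\sigma$ whose blocks are $I$ and the singletons in $J$. The equations \eqref{eq:basis} for $G=J\cup\{r\}$ are \eqref{eq:tableau}. Hence $\mC_\Delta\subset\mC_\sigma$ and $3\Lambda_\sigma N_\sigma=\chi^*_I\ge\chi_I$. A solution led by $\Delta$ has type $\sigma$, so Theorem~\ref{thm:tropical}(2) completes the proof of Theorem~\ref{thm:main}.
\end{example}

\begin{example}
In the mixed setting of \cite[Theorem~3.3]{BDG}, every term of every equation has its own parameter. Absorb the absolute values of the coefficients into $\gamma$. The rows of $C$ then have disjoint supports, with entries $\pm1$. A positively decorated mixed simplex of the Cayley configuration selects two terms of opposite signs in each equation. These pairs and the remaining singletons are the blocks of a positive transversal cone $\sigma$, and $\mC_\sigma$ is the cone of heights of the mixed simplex. Here $\chi_\sigma$ is the largest number of terms of the same sign in one equation. Also $\Lambda_\sigma=1$, and $N_\sigma+1$ is the largest number of terms in one equation.
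\end{example}

The lower bound is exact at an explicit distance from the walls. Let $\mathcal D$ be the set of sums $w+\xi$, where $\xi\in L$ and $w\in\Trop(V)$ lies in no transversal cone. It is contained in finitely many hyperplanes. Let $N\ge1$ be an upper bound for $\sum_g|t^G_{ig}|$ over all bases $G$ and all $i\notin G$.

\begin{thm}\label{thm:exact}
Assume that the cube $-\log\gamma+[0,\log(3N^2)]^n$ does not meet $\mathcal D$. Then all the positive solutions of \eqref{eq:system} are nondegenerate, and their number equals the number of positive transversal cones $\sigma$ with $-\log\gamma\in\mC_\sigma$.
\end{thm}

\subsection{The proofs}

Given a transversal cone and $x\in\R^d_{>0}$, let $R(x)$ be the largest ratio between two coordinates of $y(x)$ in the same block. By transversality, $\log x\mapsto\log y(x)$ induces an affine bijection from $\R^d$ to $\R^n/B$. So for $K\ge1$ the set $X_K=\{x:R(x)\le K\}$ is nonempty, compact, and convex in the coordinates $\log x$.

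\begin{lemma}\label{lem:estimate}
Let $\sigma$ be a transversal cone, let $\gamma$ be $K$-deep in $\mC_\sigma$, and let $x\in X_K$. Put $\nu=\nu(y(x))$ and $\theta=\log(K/R(x))$. Then $-\log\nu\in\sigma$. Moreover, let $G$ be a set of representatives, let $r=g(i)$, and let $g\ne r$ satisfy $t^G_{ig}\neq0$. If $\xi\in L$ varies by at most $1$ on each block, then
\[
\nu_g<\nu_r\exp\big(-\theta\max\{1,\,|\xi_g-\xi_r|-1\}\big).
\]
In particular, $\nu_g<\nu_rR(x)/K$.
\end{lemma}

\begin{proof}
The vector $\delta^0=\log y(x)-\log\nu$ lies in $[0,\log R(x)]^n$. Take $\delta\in[0,\theta]^n$ and $\eta\in L$ with $\delta-\eta\in B$. Then $-\log\nu+\delta-\eta$ lies in $B$, and it is congruent modulo $L$ to $-\log\gamma+\delta^0+\delta\in\mC_\sigma$. Hence it lies in $\sigma$. The choice $\delta=\eta=0$ gives the first assertion. In general, Lemma~\ref{lem:cone} gives
\[
\log(\nu_g/\nu_r)<\delta_g-\delta_r-(\eta_g-\eta_r).
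\]
For $\eta=0$, and $\delta$ equal to $\theta$ on the block of $r$ and to $0$ elsewhere, the right-hand side is $-\theta$. Next take $\eta=\pm\theta\xi$, and obtain $\delta$ by subtracting from $\eta$ its minimum on each block. With the appropriate sign, the right-hand side is at most $\theta-\theta|\xi_g-\xi_r|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tropical}]
(1) We first note that for each positive $\nu\in B$ there is a unique $y'\in V$ whose minima on the blocks are given by $\nu$, and that it depends continuously on $\nu$. Indeed, fix a set of representatives, and order the blocks by decreasing value of some $w\in\sigma$. By Lemma~\ref{lem:cone}, each coordinate $y'_i$ is a positive multiple of $y'_{g(i)}$ plus terms from earlier blocks. So the minimum on a block is a strictly increasing piecewise linear function of $y'_{g(i)}$, and we can solve for the representatives one after another.

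Let $K=\chi_\sigma$ and $x\in X_K$, and take $y'$ as above for $\nu=\nu(y(x))$. Choose representatives $G$ with $y'_g=\nu_g$. By Lemmas~\ref{lem:cone} and~\ref{lem:estimate}, $\nu_g\le\nu_i$ whenever $t^G_{ig}\ne0$. Thus \eqref{eq:basis} gives
\begin{equation}\label{eq:ratio}
\nu_i\le y'_i\le\chi_\sigma\nu_i\qquad\text{for all }i.
\end{equation}
Hence the unique $x'$ with $\log y(x')\equiv\log y'$ modulo $B$ lies in $X_K$. By Brouwer's theorem, the continuous map $x\mapsto x'$ has a fixed point $x$. On each block, $y(x)$ and $y'$ are proportional and have the same minimum. So $y(x)=y'\in V$, and $x$ has type $\sigma$ by Lemma~\ref{lem:estimate}.

(2) Let $K=3\Lambda_\sigma N_\sigma$. The argument for \eqref{eq:ratio} shows that every solution of type $\sigma$ lies in $X_K$. Let $x\in X_K$ be a solution, and write $y=y(x)$, $\nu=\nu(y)$ and $R=R(x)$. Using \eqref{eq:basis} for representatives with $y_g=\nu_g$, together with Lemma~\ref{lem:estimate}, we get
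\[
R\le\Lambda_\sigma+N_\sigma R/K\le\Lambda_\sigma+R/3.
\]
So $R\le\frac32\Lambda_\sigma<K$, and $\theta=\log(K/R)$ satisfies $e^\theta\ge2N_\sigma\ge2$.

Suppose that $x$ is degenerate. Then $(y_j\xi_j)_j\in V$ for some nonzero $\xi\in L$. Since $\xi\notin B$, we can scale it so that its largest variation on a block is $1$, say $\xi_i-\xi_r=1$. Let $G$ consist of $r$ and of an index with $y_g=\nu_g$ from each of the other blocks. Applying \eqref{eq:basis} to the vector $(y_j(\xi_j-\xi_r))_j\in V$, we obtain
\[
y_i=\sum_{g\ne r}t^G_{ig}\,\nu_g\,(\xi_g-\xi_r).
\]
As $\theta>1/2$, we have $b\exp(-\theta\max\{1,b-1\})\le2e^{-\theta}$ for all $b\ge0$. Lemma~\ref{lem:estimate} now gives $y_i\le2e^{-\theta}\nu_r\sum_{g\ne r}|t^G_{ig}|<\nu_r$, which is absurd.

For uniqueness, fix $w\in\sigma$ and replace $V$ by $\tau^{-w}V$ for $\tau\in(0,1]$, and by $W$ for $\tau=0$. This leaves the entries $t^G_{i,g(i)}$ unchanged and multiplies the others by factors in $[0,1]$. The estimates above therefore hold for every $\tau$: all the solutions in the compact set $X_K$ are nondegenerate and interior. By the implicit function theorem, their number does not depend on $\tau$. For $\tau=0$, the condition $y(x)\in W$ prescribes $\log y(x)$ modulo $B$, so this number is at most one.

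(3) Let $x$ have types $\sigma$ and $\sigma'$, let $y=y(x)$, and let $\nu,\nu'$ be the two vectors of minima. Choose representatives $G$ for $\sigma$ with $y_g=\nu_g$. Then $\nu'_g\le\nu_g$ for $g\in G$. For $i\notin G$ we have
\[
\nu'_i\le\max\{\nu'_g:t^G_{ig}\ne0\},
\]
because otherwise \eqref{eq:basis} would place $V_{-\log\nu'}$ in the $i$-th coordinate hyperplane. The right-hand side is at most $\max\{\nu_g:t^G_{ig}\ne0\}=\nu_i$. Thus $\nu'\le\nu$, and $\nu=\nu'$ by symmetry. Two cones with a common point are equal, so $\sigma=\sigma'$.
\end{proof}

The next proof rounds a point of $V$ down to $\Trop(V)$ by means of a basis of minimal weight. This construction is the subdominant matroid ultrametric of Ardila \cite{Ardila}.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $K=3N^2$, let $\sigma$ be a transversal cone, and let $w$ be a point of its relative boundary. Over a set of representatives, $V_w$ is the graph of a matrix with no zero row and with two nonzero entries in some row. So $w$ lies in $\Trop(V)$ but in no cone, and the boundary of $\mC_\sigma$ is contained in $\mathcal D$. Consequently, if the cube meets $\mC_\sigma$, then $\gamma$ is $K$-deep in $\mC_\sigma$. By Theorem~\ref{thm:tropical}, it remains to show that every positive solution $x$ has type $\sigma$ for some positive transversal cone such that $\mC_\sigma$ meets the cube.

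Let $y=y(x)$, and choose a basis $G$ minimizing $\prod_{g\in G}y_g$. If $t^G_{ig}\ne0$, replacing $g$ by $i$ gives another basis, so $y_g\le y_i$. Put $\nu_g=y_g$ for $g\in G$, and $\nu_i=\max\{y_g:t^G_{ig}\ne0\}$ for $i\notin G$. Then $\nu\le y\le N\nu$, so $w=-\log\nu$ is congruent modulo $L$ to a point of the cube. The space $V_w$ is the graph over $\R^G$ of a matrix with no zero row, so $w\in\Trop(V)$. By hypothesis, $w$ lies in a transversal cone $\sigma$, and $\gamma$ is $K$-deep in $\mC_\sigma$.

It follows that $G$ is a set of representatives, that $\nu=\nu(y)$, and that $R(x)\le N$. By \eqref{eq:basis} and Lemma~\ref{lem:estimate},
\[
1\le y_i/\nu_i\le t^G_{i,g(i)}+N^2/K=t^G_{i,g(i)}+1/3,\qquad i\notin G.
\]
Hence $\sigma$ is positive, and $x$ has type $\sigma$.
\end{proof}

\section{Distributive multisite phosphorylation systems}\label{sec:phospho}

From now on, $n\ge2$ denotes the number of phosphorylation sites. The network consists of the reactions
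\[
S_i+E\rightleftarrows ES_i\to S_{i+1}+E,\qquad S_{i+1}+F\rightleftarrows FS_{i+1}\to S_i+F,\qquad i=0,\dots,n-1,
\]
each with an arbitrary positive rate constant. We write $s_i,e,f,y_i,u_i$ for the concentrations of $S_i,E,F,ES_i,FS_{i+1}$, and we put $s=\sum s_i$, $y=\sum y_i$ and $z=\sum u_i$. The total amounts are
\[
S_{tot}=s+y+z,\qquad E_{tot}=e+y,\qquad F_{tot}=f+z.
\]
By \cite[Section~4]{BDG}, the positive steady states are parametrized by $s_0,e,f>0$ through
\begin{equation}\label{eq:param}
s_i=T_{i-1}\,s_0\,(e/f)^i,\qquad y_i=K_i\,e\,s_i,\qquad u_i=L_i\,f\,s_{i+1},
\end{equation}
where $T_{-1}=1$ and $T_i,K_i,L_i$ are positive rational functions of the rate constants.

\begin{thm}\label{thm:phospho}
Let $n\ge2$, and fix positive total amounts. If
\begin{equation}\label{eq:region}
S_{tot}>\min\{E_{tot},F_{tot}\}\qquad\text{or}\qquad
\Big(1-\frac{S_{tot}}{E_{tot}}\Big)\Big(1-\frac{S_{tot}}{F_{tot}}\Big)<\Big(1-\frac2n\Big)^2,
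\end{equation}
then there are at least three positive steady states with these total amounts, for a nonempty open set of rate constants. Otherwise there is exactly one, for every choice of rate constants.
\end{thm}

For instance, when $E_{tot}=F_{tot}$, multistationarity is possible exactly when $S_{tot}>\frac2nE_{tot}$. For $n=2$, condition \eqref{eq:region} reduces to $S_{tot}>\min\{E_{tot},F_{tot}\}$.

The proof uses the Brouwer degree and the sign of a Jacobian, in the manner of \cite{CFMW}. In \cite{FKWY} this approach is applied to the space of rate constants. Here we minimize the Jacobian over all the states with given total amounts.

We abbreviate the total amounts to $S,E,F$. Let $\Psi:\R^3\to\R^3_{>0}$ send $(\log s_0,\log(e/f),\log f)$ to the total amounts $(S,E,F)$ of the steady state \eqref{eq:param}, and let $D$ be its Jacobian determinant. With $e=E-y$ and $f=F-z$, define
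\begin{align*}
Q(y,z)&=ef(y+z)-(n-1)(e+f)yz=ey(F-nz)+fz(E-ny),\\
D_0&=Q(y,z)+sE(F-nz),\qquad D_n=Q(y,z)+sF(E-ny).
\end{align*}

\begin{lemma}\label{lem:jacobian}
The map $\Psi$ is proper and has degree $1$. The determinant $D$ depends only on the vector of concentrations. Among the positive vectors with given $s,y,z,e,f$, its infimum is $\min\{D_0,D_n\}$, and this infimum is not attained.
\end{lemma}

\begin{proof}
Multiply all the $K_i$ and $L_i$ by $\vartheta\in[0,1]$, keeping the $T_i$ fixed. We have $e\le E\le e(1+S\max_iK_i)$, and similarly for $f$. Also, $S/s_0$ is a positive continuous function of $(e,f,\vartheta)$. So this homotopy is proper. For $\vartheta=0$ the map is $(s,e,f)$, which is a diffeomorphism onto $\R^3_{>0}$ with Jacobian $sef>0$. Hence the degree is $1$.

Define the mean indices $a,b,c$ by $sa=\sum is_i$, $yb=\sum(i+1)y_i$ and $zc=\sum(i+1)u_i$. They vary independently, with $a\in(0,n)$ and $b,c\in(1,n)$. Then
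\begin{align*}
D&=\det\begin{pmatrix}s+y+z&sa+yb+zc&y+z\\ y&yb+e&E\\ z&zc&F\end{pmatrix}
=\det\begin{pmatrix}s&-e&-e-f\\ y&y(b-a)+e&E\\ z&z(c-a)&F\end{pmatrix}\\
&=y(b-a)\big(sF+(e+f)z\big)-z(c-a)\big(sE+(e+f)y\big)+seF+ef(y+z).
\end{align*}
This is strictly increasing in $b$, strictly decreasing in $c$, and affine in $a$. Its values at $(a,b,c)=(0,1,n)$ and $(n,1,n)$ are $D_0$ and $D_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phospho}]
Suppose for the moment that $S\le\min\{E,F\}$, and put $P=\sqrt{EF}$ and $P'=\sqrt{(E-S)(F-S)}$. If $y+z=S$, then
\[
Se=(E-S)y+Ez,\qquad Sf=Fy+(F-S)z,\qquad S(e+f)=P^2-P'^2.
\]
Substituting these expressions gives
\begin{equation}\label{eq:square}
S\,Q(y,z)=\Big(\sqrt{F(E-S)}\,y-\sqrt{E(F-S)}\,z\Big)^2+(P+P')\big(nP'-(n-2)P\big)\,yz.
\end{equation}
The second inequality in \eqref{eq:region} says precisely that $nP'<(n-2)P$.

\smallskip
\emph{Uniqueness.} Assume that \eqref{eq:region} fails. Then $Q(y,z)\ge0$ for all $y,z>0$ with $y+z=S$. Fix $z\in(0,S)$ and put $\bar y=S-z<E$. As a function of $y\in(0,\bar y]$, with $s=\bar y-y$, we have
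\[
D_0=(\bar yE-y^2)(F-nz)+fz(E-ny),\qquad \frac{dD_0}{dy}=2y(nz-F)-nfz.
\]
The derivative is negative if $nz\le F$. If $nz>F$, then $Q(\bar y,z)\ge0$ gives
\[
(E-\bar y)\,\bar y\,(nz-F)\le fz(E-n\bar y)\le fz(E-\bar y).
\]
So $y(nz-F)\le fz$, and the derivative is at most $(2-n)fz\le0$. In both cases $D_0\ge Q(\bar y,z)\ge0$. Exchanging $(E,y)$ with $(F,z)$ shows that $D_n\ge0$. By Lemma~\ref{lem:jacobian}, $D>0$ at every preimage of $(S,E,F)$. Since the degree is $1$, there is exactly one preimage.

\smallskip
\emph{Multistationarity.} Assume that \eqref{eq:region} holds. We first find $y\in(0,E)$ and $z\in(0,F)$ with $y+z<S$ and $Q(y,z)<0$. If $S>F$, take $y<\min\{E,S-F\}$ and $z$ close to $F$; then $Q$ is close to $(1-n)eyF<0$. The case $S>E$ is symmetric. If $S\le\min\{E,F\}$, the second inequality in \eqref{eq:region} also holds for some positive $S'<S$. We apply \eqref{eq:square} with $S'$ in place of $S$, and choose $y,z>0$ with sum $S'$ so that the square vanishes.

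Put $s=S-y-z>0$. As $Q<0$, one of $F-nz$ and $E-ny$ is negative, so $\min\{D_0,D_n\}<0$. By Lemma~\ref{lem:jacobian}, there is a positive vector of concentrations $x^0$ with total amounts $(S,E,F)$ and $D<0$.

Every positive vector $x$ is a steady state for some rate constants. Indeed, choose them so that at $x$ each binding reaction has rate $2$ and every other reaction has rate $1$. By \eqref{eq:param}, the positive steady states are then the vectors $(x_j\exp\xi_j)_j$, where $\xi$ ranges over a three-dimensional space that does not depend on $x$. The map sending $(x,\xi)$ to the total amounts of this vector is a submersion. By Sard's theorem, we can choose $x$ arbitrarily close to $x^0$ so that $(S,E,F)$ is a regular value of the corresponding map $\Psi$.

By the implicit function theorem, $(S,E,F)$ still has a preimage with $D<0$. Since the degree is $1$, it has at least two more preimages. These three persist under small changes of the rate constants.
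\end{proof}

\end{document}
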